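\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cond}{Condition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dist}{\mathrm{dist}}
\numberwithin{equation}{section}

\title{\bf The Exact Rate of Network Membership Estimation under Severe Degree Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For networks with $n$ nodes, $K$ communities and heterogeneous degrees, Ke and Wang bounded the minimax error of mixed membership estimation from above and below. Their bounds differ by $\sqrt{\log n}$, and they asked whether this factor can be removed and whether bounded degrees can be allowed. We answer both questions by finding the minimax rate up to constants, for arbitrary degree heterogeneity and for fixed or growing $K$. The rate is the known lower bound plus a new term, which is the cost of locating pure nodes. In general, neither earlier bound is sharp.

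The rate is attained by a polynomial-time algorithm that selects nearly pure nodes on one set of edges and measures them again on another. With few pure nodes, consistency requires an average degree much larger than $K\log n$. With a constant fraction of pure nodes, the new term disappears, and the algorithm is rate-optimal even at bounded average degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

In many social and biological networks, a node takes part in several communities at once. Mixed membership models \cite{ABFX} describe this by giving node $i$ a probability vector $\pi_i\in\R^K$, whose $k$th entry is its weight on community $k$. The task is to recover $\pi_1,\dots,\pi_n$ from the adjacency matrix $A$. Since real degrees vary over orders of magnitude, the degree-corrected mixed membership (DCMM) model \cite{JKL} also gives each node a degree parameter $\theta_i>0$.

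The sharpest theory we know for this model is due to Ke and Wang \cite{KW}. Let $\bar\theta$ be the mean of the $\theta_i$, so that the average degree is of order $n\bar\theta^2$, and let $\beta$ measure the separation between communities. Put
\begin{equation}\label{eq:err}
err_n=\frac{K^{3/2}}{\beta\sqrt{n\bar\theta^2}},\qquad
err_n(\theta)=\frac1n\sum_{i=1}^n\min\Bigl\{\frac{err_n}{\sqrt{(\theta_i/\bar\theta)\wedge1}},\,1\Bigr\}.
\end{equation}
They showed that the minimax $\ell^1$-risk is at least of order $err_n(\theta)$ for $\theta$ in a certain regular class. They also showed that it is at most of order $err_n(\theta)\sqrt{\log n}$ when $\beta^2n\bar\theta^2\gg K^3\log n$. Two questions were left open in \cite[Section 4.2]{KW}. Can the factor $\sqrt{\log n}$ be removed? Can the sparsity condition be weakened to allow bounded degrees? They conjectured a negative answer to the second.

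Our main result (Theorem~\ref{thm:main}) is that the minimax risk is, up to constants,
\begin{equation}\label{eq:rate}
err_n(\theta)+\min\Bigl\{\frac{err_n\sqrt{\psi_n}}{K},\,1\Bigr\}.
\end{equation}
Here $\psi_n\le\log n$ is an explicit functional of the degree parameters, and $\psi_n\asymp\log n$ whenever polynomially many nodes have degree comparable to the average. For $K\ge3$, this holds even if $\theta$ is known. For $K=2$, it holds if $\theta$ is known only up to a common factor; if $\theta$ is known exactly, the rate is $err_n(\theta)$. Table~\ref{tab} compares \eqref{eq:rate} with the earlier bounds.

\begin{table}[h]
\centering
\caption{Orders of the minimax risk when $\min_i\theta_i\ge\bar\theta/2$ and $err_n\sqrt{\log n}\to0$.}\label{tab}
\medskip
\begin{tabular}{l|ccc}
\hline
 & Lower bound in \cite{KW} & Upper bound in \cite{KW} & Exact rate\\
\hline
$K\ge3$ fixed & $err_n$ & $err_n\sqrt{\log n}$ & $err_n\sqrt{\log n}$\\
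$K\asymp(\log n)^{1/4}$ & $err_n$ & $err_n\sqrt{\log n}$ & $err_n(\log n)^{1/4}$\\
$K\gtrsim\sqrt{\log n}$ & $err_n$ & $err_n\sqrt{\log n}$ & $err_n$\\
\hline
\end{tabular}
\end{table}

Thus the logarithm cannot be removed in general. It does, however, enter only through an additive term, and so it disappears when $K$ is large or when low-degree nodes dominate the loss. As for sparsity, the exact condition for consistency in the setting $\min_i\theta_i\ge\bar\theta/2$ is
\[
\beta^2n\bar\theta^2\gg K^3+K\log n .
\]
This weakens the condition of \cite{KW} when $K$ grows, and it confirms their conjecture. The obstruction is that a few pure nodes can hide among many nearly pure ones. When a constant fraction of the nodes are pure, we obtain the rate $err_n(\theta)$ with no logarithm, including at bounded average degree.

To summarize, the paper contributes (i) a lower bound for the cost of locating pure nodes, (ii) the lower bound $err_n(\theta)$ without a regularity class for $\theta$, (iii) an algorithm whose risk matches both, with node-wise guarantees, and (iv) an analysis of the regularized Laplacian that needs no lower bound of order $\log n$ on the degrees.

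\subsubsection*{Related literature}

Spectral methods for mixed memberships embed the nodes in a simplex and then estimate its vertices \cite{JKL,MSC,KW}. We use the same geometry, and we take from \cite{JKL} the idea of fixing the scale of each vertex through the unit diagonal of the connectivity matrix. The lower bounds in \cite{JK,KW} perturb the mixed nodes and keep many pure nodes fixed, so they do not detect the second term in \eqref{eq:rate}. Later work treats inference for memberships \cite{BFH} and multilayer networks \cite{PA}. Jiang and Fan \cite{JF} use reparametrizations of the model to prove lower bounds for its other parameters, which match their upper bounds up to logarithms and powers of $K$. At bounded degree, Hopkins and Steurer \cite{HS} obtain partial recovery for Dirichlet memberships without degree heterogeneity.

Several of our tools are borrowed. Projecting one part of a graph on eigenvectors of another goes back to McSherry \cite{McS}; see also \cite{CCT}. Our vertex hunting step is the successive nonnegative projection algorithm of Gillis \cite{Gil} with an added nearest-neighbor penalty, and its analysis follows his strong convexity argument. Nearest-neighbor denoising for vertex hunting appears in \cite{ppSPA}. Le, Levina and Vershynin \cite{LLV} proved concentration of sparse regularized Laplacians in terms of the largest edge probability. To allow arbitrary heterogeneity, we combine the nonbacktracking bounds of \cite{BBK} with an edge orientation in the spirit of \cite{LLV}. Hiding a signal at a random location is a classical device for lower bounds \cite{IS}.

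Section~\ref{sec:LB} sets up the problem and states the lower bounds. Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:UB} gives its guarantees and the exact rate. Section~\ref{sec:proof} proves the upper bound, and Section~\ref{sec:disc} lists what remains open. The other proofs are in the appendices.

\section{The model, the minimax risk, and lower bounds}\label{sec:LB}

\subsection{The DCMM model and a new functional of the degrees}

Let $K\ge2$. The matrix $A$ is symmetric with zero diagonal, and its entries above the diagonal are independent Bernoulli variables with means
\[
\Omega(i,j)=\theta_i\theta_j\,\pi_i'P\pi_j .
\]
Here $P\in\R^{K\times K}$ is symmetric, entrywise nonnegative and nonsingular, with unit diagonal. Node $i$ is \emph{pure} if $\pi_i$ is a standard basis vector $e_k$. Write $\Pi=[\pi_1,\dots,\pi_n]'$, $W=A-\E A$, $x_i=\theta_i\pi_i$, and
\[
\nu=n\bar\theta^2,\qquad \eta_i=\theta_i/\bar\theta,\qquad \bar\eta_i=\eta_i\vee1,\qquad
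\sigma=\sqrt{\frac{K}{\beta^2\nu}}=\frac{err_n}{K}.
\]
The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm.

Fix constants $c_1\ge4$ and $c_2\in(0,1/2]$, and let $S_0=\{i:\eta_i\ge c_2\}$. For a set of nodes $S$ and an integer $1\le m\le|S|$, define $\psi(S,m)\ge0$ as the solution of
\begin{equation}\label{eq:psi}
\sum_{i\in S}e^{-\psi\bar\eta_i}=m .
\end{equation}
Clearly $\psi(S,m)\le\log(n/m)$. Put
\[
\psi_n=\psi(S_0,1),\qquad vh_n(\theta)=\min\{\sigma\sqrt{\psi_n},\,1\}.
\]
We call $vh_n(\theta)$ the \emph{vertex hunting rate}. The number $\psi_n$ depends only on $n$ and on the empirical law of the $\eta_i$, which is the heterogeneity distribution of \cite{KW}. Suppose that, for a constant $\alpha\in(0,1)$,
\begin{equation}\label{eq:typical}
\#\{i:\ c_2\le\eta_i\le1/\alpha\}\ge n^\alpha .
\end{equation}
Then $n^\alpha e^{-\psi_n/\alpha}\le1$, and hence $\alpha^2\log n\le\psi_n\le\log n$.

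\subsection{Regularity conditions}

Let $G=\frac Kn\sum_i(\eta_i^2/\bar\eta_i)\pi_i\pi_i'$. Let $\beta\in(0,1]$, and let $m\ge1$ be an integer.

\begin{cond}\label{cond}
The parameters $(\theta,\Pi,P)$ obey the following.
\begin{itemize}
\item[(a)] $c_1^{-1}I_K\preceq G\preceq c_1I_K$, and $\sum_i\eta_i\pi_i(k)\ge n/(c_1K)$ for all $k$.
\item[(b)] $\|P^{-1}\|\le1/\beta$, each row sum of $P$ is at least $K/c_1$, and all entries of $P$ and $\theta$ are at most $c_1$.
\item[(c)] Every community has at least $m$ pure nodes in $S_0$.
\end{itemize}
\end{cond}

For $m=1$ this is, up to constants, Condition 2.1 of \cite{KW} without its requirements on the leading eigengap and the Perron vector of $PG$. The bounds on the entries of $P$ and $\theta$ are not listed there, but are used in the proofs of their Lemmas D.2 and D.3. Appendix~\ref{app:compare} shows that our results also apply to their class.

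The loss is $\cL(\hat\Pi,\Pi)=\min_Tn^{-1}\sum_i\|T\hat\pi_i-\pi_i\|_1$, where $T$ runs over permutation matrices. Let $\mathcal Q(\theta)$ be the set of $(\Pi,P)$ that satisfy Condition~\ref{cond}, and define
\[
\cL^*(\theta)=\inf_{\hat\Pi}\sup_{(\Pi,P)\in\mathcal Q(\theta)}\E_{\theta,\Pi,P}\,\cL(\hat\Pi,\Pi),\qquad
\cL^{**}(\theta)=\inf_{\hat\Pi}\sup_{\substack{1/2\le a\le1\\(\Pi,P)\in\mathcal Q(a\theta)}}\E_{a\theta,\Pi,P}\,\cL(\hat\Pi,\Pi).
\]
Estimators may be randomized. The first quantity is the minimax risk of \cite{KW}, in which the estimator may depend on $\theta$. In the second, the common scale of the degree parameters is unknown. Thus $\cL^*\le\cL^{**}$.

Throughout, $c$, $C$ and the constants implicit in $\asymp$ depend only on $c_1,c_2$ and, where relevant, on the tuning constants $\tau,\gamma$ of Section~\ref{sec:alg}. They never depend on $n,K,\beta,m$ or $\theta$.

\subsection{Two $\theta$-dependent lower bounds}

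We prove the lower bounds in the range
\begin{equation}\label{eq:range}
\beta\le\tfrac14,\qquad \max_i\theta_i^2\le\tfrac12,\qquad err_n\le1,\qquad Km\le\min\{|S_0|,\,n/2\}.
\end{equation}
The first three inequalities give
\begin{equation}\label{eq:etamax}
\frac Kn\max_i\eta_i\le\frac K\nu\le\frac{\beta^2}{K^2}\le\frac1{64}.
\end{equation}
Since $\sum_{i\in S_0}\eta_i\ge n/2$, it follows that $|S_0|\ge32K$. So the fourth inequality is automatic when $m=1$.

\begin{thm}[Cost of estimating the individual nodes]\label{thm:LB1}
Under \eqref{eq:range}, $\cL^*(\theta)\ge c\cdot err_n(\theta)$.
\end{thm}

This is the bound of \cite[Theorem 2.1]{KW}, now with no condition on the shape of the heterogeneity distribution. The next bound is of a different kind.

\begin{thm}[Cost of locating pure nodes]\label{thm:LB2}
Assume \eqref{eq:range} and $m\le e^{\psi_n/8}$. Then $\cL^{**}(\theta)\ge c\cdot vh_n(\theta)$. If $K\ge3$, then also $\cL^*(\theta)\ge c\cdot vh_n(\theta)$.
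\end{thm}

The reason is as follows. The edges of a typical node determine each coordinate of its membership to accuracy $\sigma$. A pure node therefore cannot be detected among $e^{\psi_n}$ nodes whose distance from the vertex is a small multiple of $\sigma\sqrt{\psi_n}$. This leaves room to rotate the simplex, and a rotation changes nearly all the memberships at once.

\section{The Split--Hunt--Refit (SHR) algorithm}\label{sec:alg}

\subsection{Two embeddings of every node}\label{subsec:embed}

Assign the nodes independently and uniformly to five blocks $\cI_0,\dots,\cI_4$. Let $d_{ia}$ be the number of neighbors of $i$ in $\cI_a$, and let $\hat\nu=n^{-1}\sum_a\sum_{i\in\cI_a}d_{ia}$. In each block we form the regularized Laplacian, with the normalization recommended in \cite{KW}:
\[
L_a=H_a^{-1/2}A(\cI_a,\cI_a)H_a^{-1/2},\qquad H_a=\diag(d_{ia}+\hat\nu:\ i\in\cI_a).
\]
Let $U_a$ contain orthonormal eigenvectors for the $K$ eigenvalues of $L_a$ that are largest in magnitude. Let $Z_a$ be the matrix $\sqrt K\,H_a^{-1/2}U_a$, after setting to zero every row of norm larger than $\tau K/\sqrt{n\hat\nu}$. For $a\ne b$, put
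\[
M_{ab}=Z_a'A(\cI_a,\cI_b)Z_b\in\R^{K\times K}.
\]
Each node $i$ is measured against two other blocks, $a_1(i)$ and $a_2(i)$:
\[
\begin{array}{c|ccccc}
\text{block containing } i&0&1&2&3&4\\\hline
a_1(i)&1&2&1&1&2\\
a_2(i)&3&4&3&4&3
\end{array}
\]
Its two embeddings are
\begin{equation}\label{eq:embed}
y_i^{(r)}=M_{a0}^{-1}Z_a'A(\cI_a,i),\qquad a=a_r(i),\quad r=1,2 .
\end{equation}
The factor $M_{a0}^{-1}$ puts all nodes in one coordinate system. Apart from edges inside blocks, the first embeddings use only the block pairs $01,02,12,13,24$, and the second use only $03,04,14,23,34$. These two lists are disjoint.

\subsection{Why the vertices are refitted}

Vertex hunting selects extreme points, and these carry extreme noise, of Euclidean size about $\sigma\sqrt{K+\log n}$. Using them as estimated vertices costs another factor $\sqrt K$ in the bound for the $\ell^1$-error. The \emph{true} membership of a selected node behaves better, because
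\begin{equation}\label{eq:corner}
\|\pi-e_k\|_1=2(1-\pi(k))\le2\|\pi-e_k\|
\end{equation}
for every probability vector $\pi$. We therefore keep only the identities of the selected nodes and read their positions from the second embedding. The resulting $\ell^1$-error is of order $\sigma\sqrt{\log n}+K\sigma$.

\subsection{The proposed algorithm}

\noindent{\bf Input:} $A$, $K$, an integer $m$ (default $1$), a set $S$ of candidate nodes (default: all nodes), and constants $\tau,\gamma>0$.
\begin{enumerate}
\item \emph{Split.} Compute the embeddings \eqref{eq:embed}. For $i\in S$, set $\hat r_i=y_i^{(1)}/\max\{d_{i,a_1(i)},\gamma\hat\nu\}$.
\item \emph{Hunt.} For $i\in S$, let $\cN_i$ consist of the $\lceil m/2\rceil$ indices $j\in S$, including $i$, for which $\hat r_j$ is nearest to $\hat r_i$. Let $\rho_i=\max_{j\in\cN_i}\|\hat r_j-\hat r_i\|$. For $k=1,\dots,K$, choose
\[
i_k\in\arg\max_{i\in S}\Bigl\{\dist\bigl(\hat r_i,\ \mathrm{conv}\{0,\hat r_{i_1},\dots,\hat r_{i_{k-1}}\}\bigr)-2\rho_i\Bigr\},
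\]
and draw $j_k$ uniformly from $\cN_{i_k}$.
\item \emph{Refit.} Let $\hat Q=M_{03}M_{43}^{-1}M_{40}$. Let $\hat V$ be the matrix whose $k$th column is $y/(y'\hat Qy)^{1/2}$, where $y=y^{(2)}_{j_k}$.
\item \emph{Estimate.} For every node $i$, let $\hat\pi_i$ be the positive part of $\hat V^{-1}y_i^{(2)}$, rescaled to sum to one.
\end{enumerate}
{\bf Output:} $\hat\Pi$. Any $\hat\pi_i$ that these steps leave undefined is set to $K^{-1}\one_K$.

\medskip
When $m=1$, we have $\rho_i=0$ and $j_k=i_k$. The distances in Step 2 are convex quadratic programs, so SHR runs in polynomial time. With the default $S$, it uses neither $\theta$ nor $\beta$.

\section{Laplacian analysis, node-wise errors, and the exact rate}\label{sec:UB}

\subsection{The regularized Laplacian in sparse networks}

Let $X_a$ have rows $x_i'$, $i\in\cI_a$, and put $B_a=Z_a'X_a$. Write $z_j'$ for the row of $Z_a$ indexed by $j\in\cI_a$. Let $\mathcal F$ be the $\sigma$-field generated by the partition and by the edges inside blocks.

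\begin{prop}\label{prop:Z}
Assume Condition~\ref{cond}(a)--(b) and $\tau\ge\tau_0(c_1)$. If $err_n$ is below a sufficiently small constant, there is an event $\mathcal E\in\mathcal F$ with $\PP(\mathcal E^c)\le C\,err_n$ on which $c\nu\le\hat\nu\le2c_1\nu$ and the following hold for each block $a$.
\begin{itemize}
\item[(i)] There is a set $\cB\subset\cI_a$ with $\frac Kn\sum_{i\in\cB}\eta_i\le err_n$ such that
\[
\|L_a-H_a^{-1/2}\tilde X_aP\tilde X_a'H_a^{-1/2}\|\le C/\sqrt\nu,
\]
where $\tilde X_a$ is $X_a$ with the rows in $\cB$ set to zero.
\item[(ii)] All singular values of $B_a$ lie in $[c,C]$.
\item[(iii)] $\max_j\|z_j\|\le CK/(n\bar\theta)$ and $\sum_{j\in\cI_a}\theta_jz_jz_j'\preceq CK(n\bar\theta)^{-1}I_K$.
\end{itemize}
\end{prop}

For fixed $K$ and $\beta$, the hypothesis only asks that $\nu$ exceed a constant. The proof is in Appendix~\ref{app:Lap}.

\subsection{Node-wise errors and rate-optimality}

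\begin{thm}[Node-wise errors]\label{thm:UB}
Assume Condition~\ref{cond}. Run SHR with a deterministic set $S\supset S_0$ and with $\tau\ge\tau_0$, $0<\gamma\le\gamma_0$, where $\tau_0,\gamma_0$ depend only on $c_1,c_2$. There is a random permutation matrix $T$ such that, for every node $i$,
\[
\E\|T\hat\pi_i-\pi_i\|_1\le C\min\Bigl\{\frac{err_n}{\sqrt{\eta_i\wedge1}}+\sigma\sqrt{\psi(S,m)},\ 1\Bigr\}.
\]
In particular, with the default $S$,
\begin{equation}\label{eq:default}
\E\cL(\hat\Pi,\Pi)\le C\Bigl[err_n(\theta)+\min\Bigl\{\frac{err_n\sqrt{\log(n/m)}}{K},\,1\Bigr\}\Bigr].
\end{equation}
\end{thm}

\begin{thm}[The exact minimax rate]\label{thm:main}
Assume \eqref{eq:range} and $m\le e^{\psi_n/8}$; for example, $m=1$. Then, for every $K\ge2$,
\[
\cL^{**}(\theta)\asymp err_n(\theta)+vh_n(\theta),\qquad
\cL^*(\theta)\asymp\begin{cases}err_n(\theta)+vh_n(\theta),&K\ge3,\\ err_n(\theta),&K=2.\end{cases}
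\]
\end{thm}

\begin{proof}
The lower bounds are Theorems~\ref{thm:LB1} and~\ref{thm:LB2}. For the upper bounds, apply Theorem~\ref{thm:UB} with $S=S_0$, a set that does not change when $\theta$ is rescaled. This covers everything except $\cL^*$ with $K=2$, which is treated in Appendix~\ref{app:K2}.
\end{proof}

The exception at $K=2$ arises because a segment cannot be rotated continuously within its line, and exact knowledge of $\theta$ then determines its endpoints. Under \eqref{eq:typical} we have $\psi_n\asymp\log n$, so \eqref{eq:default} shows that the rate \eqref{eq:rate} is attained with no knowledge of $\theta$. Theorem~\ref{thm:main} also gives the following.

\begin{cor}[The threshold for consistency]\label{cor:cons}
Let $m=1$, and consider a sequence of problems satisfying \eqref{eq:typical} and \eqref{eq:range}. Then $\cL^{**}(\theta)\to0$ if and only if
\[
err_n(\theta)\to0\qquad\text{and}\qquad\frac{\beta^2n\bar\theta^2}{K\log n}\to\infty .
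\]
The same holds for $\cL^*(\theta)$ when $K\ge3$.
\end{cor}

For example, take $K=3$, a fixed $\beta$, and equal $\theta_i$ with $1\ll n\bar\theta^2=O(\log n)$. Then $err_n(\theta)\to0$, and yet no estimator is uniformly consistent.

\subsection{Extension to many pure nodes and bounded degrees}

\begin{cor}\label{cor:many}
Assume \eqref{eq:range} and $m\ge ne^{-c_3K^2}$ for a constant $c_3$. Then $\cL^*(\theta)\asymp\cL^{**}(\theta)\asymp err_n(\theta)$, with constants that also depend on $c_3$. SHR attains this rate with the default $S$.
\end{cor}

This follows from Theorem~\ref{thm:LB1} and \eqref{eq:default}, since $\log(n/m)\le c_3K^2$. It covers $m\asymp n/K$, and it allows $n\bar\theta^2$ to stay bounded as $n\to\infty$.

\section{Proof of Theorem~\ref{thm:UB}: strategy and details}\label{sec:proof}

The analysis in \cite{KW} controls every entry of the leading eigenvectors simultaneously, which costs a logarithm at each node. We need much less from the eigenvectors. Because $Z_a$ is independent of the edges projected on it, its inaccuracy only changes the coordinate system, and it is enough that $B_a$ be well conditioned. Large deviations are then needed only for selecting and refitting $j_1,\dots,j_K$.

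The claim is trivial unless $err_n$ is below a small constant, so we assume that it is. By Proposition~\ref{prop:Z}, the event $\mathcal E^c$ contributes at most $C\,err_n$ to the risk. We work on $\mathcal E$, and probabilities are conditional on $\mathcal F$. We repeatedly use
\begin{equation}\label{eq:basic}
\Omega(i,j)\le c_1\theta_i\theta_j,\qquad \sum_i\eta_i=n,\qquad \max_i\eta_i/n\le C/\nu,\qquad K^3\le\nu\le Cn .
\end{equation}

\subsection{Errors in the embeddings}

For $a\ne b$ we have
\[
M_{ab}=B_a(P+E_{ab})B_b',\qquad E_{ab}=B_a^{-1}Z_a'W(\cI_a,\cI_b)Z_b(B_b')^{-1}.
\]
Let $\mu_a=\sum_{j\in\cI_a}x_j$ and $u=\frac15P\sum_{j=1}^nx_j$. By Condition~\ref{cond}, $n\bar\theta/(5c_1^2)\le u(k)\le c_1n\bar\theta$. Define
\[
\varepsilon=\beta^{-1}\max_{a\ne b}\|E_{ab}\|+(n\bar\theta)^{-1}\max_a\|P\mu_a-u\| .
\]
By independence and Proposition~\ref{prop:Z},
\[
\E\bigl[\|E_{ab}\|_F^2\mid\mathcal F\bigr]\le C\sum_{i\in\cI_a}\theta_i\|z_i\|^2\sum_{j\in\cI_b}\theta_j\|z_j\|^2\le\frac{CK^4}{n\nu}\le C\beta^2\sigma^2 .
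\]
Over the random partition, $\E\|P\mu_a-u\|^2\le\sum_j\|Px_j\|^2\le CK(n\bar\theta)^2/\nu$. Hence
\begin{equation}\label{eq:eps}
\E[\varepsilon^21_{\mathcal E}]\le C\sigma^2 .
\end{equation}

For $a=a_r(i)$, put $\zeta_i^{(r)}=\sum_{j\in\cI_a}W(j,i)P^{-1}B_a^{-1}z_j$. If $\varepsilon\le1/2$, then \eqref{eq:embed} gives $B_0'y_i^{(r)}=(I+P^{-1}E_{a0})^{-1}(x_i+\zeta_i^{(r)})$, and so
\begin{equation}\label{eq:yerr}
\|B_0'y_i^{(r)}-x_i\|\le2\varepsilon\theta_i+2\|\zeta_i^{(r)}\| .
\end{equation}
In the same case,
\begin{equation}\label{eq:Q}
\hat Q=B_0(P+E)B_0'\qquad\text{with}\quad\|E\|\le7\beta\varepsilon,
\end{equation}
because $E=E_{03}-E_{43}+E_{40}+(E_{03}-E_{43})(P+E_{43})^{-1}(E_{40}-E_{43})$.

The summands of $\zeta_i^{(r)}$ are independent and centered. By Proposition~\ref{prop:Z}, each has norm at most $CK/(\beta n\bar\theta)\le C\bar\theta\sigma^2$, and
\begin{equation}\label{eq:cov}
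\mathrm{Cov}(\zeta_i^{(r)}\mid\mathcal F)\preceq C\sigma^2\bar\theta^2\eta_iI_K,\qquad
\E\bigl[\|\zeta_i^{(r)}\|\mid\mathcal F\bigr]\le C\sigma\bar\theta\sqrt{K\eta_i}.
\end{equation}
We use Talagrand's inequality in the form given by Massart \cite{Mas}. It states that if $\zeta$ is a sum of independent centered vectors of norm at most $M$, and $v=\|\mathrm{Cov}(\zeta)\|$, then $\|\zeta\|\le2\E\|\zeta\|+C(\sqrt{vt}+Mt)$ with probability at least $1-e^{-t}$, for an absolute constant $C$. Taking $t=s\bar\eta_i$, we find that
\begin{equation}\label{eq:tail1}
\|\zeta_i^{(r)}\|\le C\bar\theta\bar\eta_i\bigl(\sigma\sqrt{K+s}+\sigma^2s\bigr)
\end{equation}
fails with probability at most $e^{-s\bar\eta_i}$. By Bernstein's inequality and $1/\nu\le\sigma^2$,
\begin{equation}\label{eq:tail2}
|d_{ia}-x_i'P\mu_a|\le C\nu\bar\eta_i\bigl(\sigma\sqrt s+\sigma^2s\bigr),\qquad a=a_1(i),
\end{equation}
fails with probability at most $2e^{-s\bar\eta_i}$.

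\subsection{Errors in the vertices}

The next lemma is deterministic and is proved in Appendix~\ref{app:VH}. Its constants do not depend on $K$.

\begin{lem}\label{lem:VH}
Let $V=[v_1,\dots,v_K]$ have singular values in $[1/\kappa,\kappa]$. For $i\in S$, let $r_i=Vw_i$, where $w_i\ge0$ and $\one_K'w_i\le1$. Suppose that each $v_k$ equals $r_i$ for at least $m$ indices. Suppose also that $\|\hat r_i-r_i\|\le\delta\le1/(800\kappa^5)$ outside a set $\cO$ with $|\cO|<m/2$. Then, after relabeling the vertices, Step 2 of SHR satisfies
\[
w_j(k)\ge1-96\kappa^3\delta\qquad\text{for all }k\text{ and all }j\in\cN_{i_k}\setminus\cO .
\]
\end{lem}

Let $\|\cdot\|_{1\to1}$ be the largest $\ell^1$-norm of a column. Define $\Delta=1\wedge\min_T\|B_0'\hat VT'-I_K\|_{1\to1}$, with $\Delta=1$ if $\hat V$ is undefined. A minimizer is the permutation $T$ in the theorem. Write $\psi=\psi(S,m)$ and
\[
h_t=\sqrt K\varepsilon+\sigma\sqrt\psi+K\sigma\sqrt{1+t},\qquad t\ge0 .
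\]
We claim that
\begin{equation}\label{eq:Delta}
\PP(\Delta>Ch_t\mid\mathcal F)\le10e^{-t}.
\end{equation}

Put $s=\psi+\log K+t$. Let $\cO$ be the set of $i\in S$ at which \eqref{eq:tail1} with $r=1$ or \eqref{eq:tail2} fails. By \eqref{eq:psi}, $\E[|\cO|\mid\mathcal F]\le3me^{-t}/K$. Hence $|\cO|\ge m/2$ with probability at most $3e^{-t}$. Each $j_k$ is uniform on a set of size at least $m/2$, so some $j_k$ lies in $\cO$ with probability at most $6e^{-t}$. Given $\mathcal F$, the indices $j_1,\dots,j_K$ are independent of all the $\zeta_i^{(2)}$, by the disjointness noted in Section~\ref{subsec:embed}. Therefore \eqref{eq:tail1}, with $r=2$ and with $\log K+t$ in place of $s$, holds at all of $j_1,\dots,j_K$ except with probability $e^{-t}$.

Exclude these three events. Since $\Delta\le1$, we may also assume that $h_t$ is below a small constant. Note that $\varepsilon+\sigma\sqrt{K+s}\le h_t$.

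\emph{The selected nodes are nearly pure.} Let $q_i=\max\{x_i'u,\gamma\hat\nu\}$, so that $q_i\asymp\nu\bar\eta_i$. Define
\[
w_i(k)=\frac{x_i(k)u(k)}{q_i},\qquad v_k=\frac{n\bar\theta}{u(k)}(B_0')^{-1}e_k,\qquad r_i=Vw_i=\frac{n\bar\theta}{q_i}(B_0')^{-1}x_i .
\]
The singular values of $V$ are of order one, and $\one_K'w_i\le1$. Take $\gamma_0=c_2/(10c_1^3)$. Then $q_i=x_i'u$ for $i\in S_0$, so $r_i=v_k$ for each pure node of community $k$ in $S_0$.

For $i\in S\setminus\cO$, \eqref{eq:tail2} and the definition of $\varepsilon$ show that the denominator of $\hat r_i$ differs from $q_i$ by at most $Ch_tq_i$. Together with \eqref{eq:yerr} and \eqref{eq:tail1}, this gives $\|n\bar\theta\,\hat r_i-r_i\|\le Ch_t$. Step 2 is invariant under a common rescaling of the points. Thus Lemma~\ref{lem:VH} applies, and after relabeling, $w_{j_k}(k)\ge1-Ch_t$ for every $k$.

In particular $x_{j_k}'u\ge q_{j_k}/2\ge\gamma\hat\nu/2$, which gives $\eta_{j_k}\ge c$. Since the $u(l)$ are all of the same order, the identity in \eqref{eq:corner} gives
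\[
\|\pi_{j_k}-e_k\|_1=2\sum_{l\ne k}\pi_{j_k}(l)\le C\sum_{l\ne k}\frac{w_{j_k}(l)}{w_{j_k}(k)}\le Ch_t .
\]

\emph{Refitting.} Let $p_i=B_0'y_i^{(2)}/\theta_i$. By \eqref{eq:yerr},
\begin{equation}\label{eq:p}
\|p_i-\pi_i\|_1\le2\sqrt K\bigl(\varepsilon+\|\zeta_i^{(2)}\|/\theta_i\bigr).
\end{equation}
For $i=j_k$, the bounds $\eta_i\ge c$ and \eqref{eq:tail1} give $\|\zeta_i^{(2)}\|/\theta_i\le C\sigma\sqrt{K(1+t)}$. Hence $\|p_{j_k}-e_k\|_1\le Ch_t$. By \eqref{eq:Q}, the $k$th column of $B_0'\hat V$ is $p/(p'(P+E)p)^{1/2}$ with $p=p_{j_k}$. The matrix $P$ has bounded entries and $P(k,k)=1$, so $|p'(P+E)p-1|\le Ch_t$. This proves \eqref{eq:Delta}.

Integrating \eqref{eq:Delta} over $t$ and using \eqref{eq:eps}, we obtain
\begin{equation}\label{eq:EDelta}
\E[\Delta1_{\mathcal E}]\le C\bigl(err_n+\sigma\sqrt\psi\bigr).
\end{equation}

\subsection{Errors in the memberships}

Relabel so that $T=I_K$, and suppose first that $\Delta,\varepsilon\le1/2$. With $J=B_0'\hat V$, we have $\hat V^{-1}y_i^{(2)}/\theta_i=J^{-1}p_i$ and $\|J^{-1}-I_K\|_{1\to1}\le2\Delta$. Therefore
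\[
\|J^{-1}p_i-\pi_i\|_1\le2\Delta+2\|p_i-\pi_i\|_1 .
\]
Taking the positive part does not increase the $\ell^1$-distance to $\pi_i$, and normalizing at most doubles it. By \eqref{eq:p},
\begin{equation}\label{eq:final}
\|T\hat\pi_i-\pi_i\|_1\le C\bigl(\Delta+\sqrt K\varepsilon+\sqrt K\|\zeta_i^{(2)}\|/\theta_i\bigr).
\end{equation}
This also holds when $\Delta$ or $\varepsilon$ exceeds $1/2$, since the left side is at most $2$. By \eqref{eq:EDelta}, \eqref{eq:eps} and \eqref{eq:cov}, the expectation of the right side on $\mathcal E$ is at most $C(err_n+\sigma\sqrt\psi+err_n/\sqrt{\eta_i})$. This proves the node-wise bound, and averaging over $i$ gives \eqref{eq:default}. \qed

\section{Discussions}\label{sec:disc}

The minimax error has two sources, the noise at each node and the difficulty of locating pure nodes, and we have identified both up to constants. Three questions remain.

First, our bounds match when pure nodes are few ($m\le e^{\psi_n/8}$) or many ($m\ge ne^{-c_3K^2}$). We do not know whether the factor $\sqrt{\log(n/m)}$ in \eqref{eq:default} is sharp in between.

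Second, SHR needs a lower bound $m$ on the number of pure nodes. When $\psi_n\ll\log n$, it also uses $S_0$ to reach the exact rate. The definition of the minimax risk permits this, but a fully adaptive method would be preferable.

Third, sample splitting loses constant factors, and we have not tested SHR numerically. Our results do not decide whether the algorithm of \cite{KW}, which needs no splitting, also attains \eqref{eq:rate}.

\appendix

\section{Auxiliary lemmas on the regularized Laplacian}\label{app:Lap}

\subsection{A bound for quadratic forms}

Let $Y$ be a real symmetric $n\times n$ matrix. Its nonbacktracking matrix $N$ is indexed by ordered pairs, with $N_{(i,j),(k,l)}=Y_{kl}1\{j=k,\ i\ne l\}$. We use two results of \cite{BBK}.
\begin{itemize}
\item (Theorem 2.5 there, with $q=\kappa=1$.) Suppose the upper triangular entries of $Y$ are independent and centered, with $\E Y_{ij}^2\le1/n$ and $|Y_{ij}|\le1$. Then, for $\lambda\ge1$, the spectral radius of $N$ is at least $\lambda$ with probability at most $Cn^{3-c\log\lambda}$. The constants are absolute.
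\item (Lemma 4.1 there.) Suppose $\lambda^2\ne Y_{ij}^2$ for all $i,j$. Let $Y(\lambda)$ have entries $\lambda Y_{ij}/(\lambda^2-Y_{ij}^2)$, and let $D(\lambda)$ be diagonal with entries $1+\sum_jY_{ij}^2/(\lambda^2-Y_{ij}^2)$. If $D(\lambda)-Y(\lambda)$ is singular, then $\lambda$ is an eigenvalue of $N$.
\end{itemize}
The following consequence keeps the diagonal terms in the proof of \cite[Proposition 4.2]{BBK}.

\begin{lem}\label{lem:quad}
Under the hypotheses of the first item, with probability at least $1-C/n$,
\[
|y'Yy|\le C\sum_i\Bigl(1+\sum_jY_{ij}^2\Bigr)y_i^2\qquad\text{for all }y\in\R^n .
\]
\end{lem}

\begin{proof}
Choose an absolute constant $\lambda_0\ge2$ such that the spectral radius of $N$ is less than $\lambda_0$ with probability at least $1-C/n$. On that event, $D(\lambda)-Y(\lambda)$ is nonsingular for all real $|\lambda|\ge\lambda_0$. It is continuous and tends to $I_n$ as $|\lambda|\to\infty$, so it is positive definite at $\pm\lambda_0$. Since $D$ is even and $Y(\cdot)$ is odd, $|y'Y(\lambda_0)y|\le y'D(\lambda_0)y$. Finally, $|\lambda_0Y_{ij}(\lambda_0)-Y_{ij}|\le Y_{ij}^2$ and $\sum_{i,j}Y_{ij}^2|y_iy_j|\le\sum_{i,j}Y_{ij}^2y_i^2$.
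\end{proof}

\subsection{Proof of Proposition~\ref{prop:Z}}

Since $err_n$ is small, $\nu$ exceeds any constant that we need.

\emph{Step 1: the partition.} Let $G_a$ be the part of the sum defining $G$ that comes from $\cI_a$. By \eqref{eq:basic}, both $\E\|G_a-G/5\|_F^2$ and $(K/n\bar\theta)^2\,\E\|\mu_a-\E\mu_a\|^2$ are at most $\sum_i(K\eta_i/n)^2\le CK^2/\nu$. So, except with probability $CK^2/\nu$, we have $G_a\succeq I_K/(10c_1)$ and $\mu_a(k)\ge n\bar\theta/(10c_1K)$ for all $a,k$. Condition on such a partition.

We have $\E d_{ia}=x_i'P\mu_a-\Omega(i,i)$ for $i\in\cI_a$, and $\Omega(i,i)\le C\eta_i$. Condition~\ref{cond}(b) then gives
\[
c\nu\eta_i\le\E d_{ia}\le c_1\nu\eta_i .
\]
Thus $c\nu\le\E\hat\nu\le c_1\nu$ and $\mathrm{Var}(\hat\nu)\le C\nu/n$. The bounds on $\hat\nu$ follow from Chebyshev's inequality.

Fix a block and drop the index $a$. Define
\[
\cB=\{i:\ \eta_i\ge1,\ d_i\le\E d_i/2\},\qquad \cB^+=\cB\cup\{i:\ d_i>2c_1\nu\bar\eta_i\}.
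\]
Then $H(i,i)\ge c\nu\bar\eta_i$ for $i\notin\cB$, and $H(i,i)\le C\nu\bar\eta_i$ for $i\notin\cB^+$. Chebyshev's inequality gives $\PP(i\in\cB^+)\le C/\nu$. By Markov's inequality, except with probability $CK/(\nu\,err_n)\le C\,err_n$,
\begin{equation}\label{eq:badmass}
\frac Kn\sum_{i\in\cB^+}\eta_i\le err_n .
\end{equation}

\emph{Step 2: edges that avoid $\cB$.} Apply Lemma~\ref{lem:quad} to $Y_{ij}=W(i,j)/(c_1\nu\bar\eta_i\bar\eta_j)^{1/2}$ for $i,j$ in the block, with zeros elsewhere. Since $W(i,j)^2\le A(i,j)+\E A(i,j)$, we get, for all vectors $x$ supported on the block,
\[
|x'Wx|\le C\nu^{-1/2}\sum_i(\nu\bar\eta_i+d_i)\,x(i)^2 .
\]
If $x$ vanishes on $\cB$, the right side is at most $C\nu^{-1/2}x'Hx$. For such $x$, also $x'\diag(\Omega)x\le C\nu^{-1}x'Hx$.

\emph{Step 3: edges that meet $\cB$.} Let $\Gamma$ be the graph of edges in the block with an endpoint in $\cB$. We show that, except with probability $C/\nu$, it can be oriented so that node $i$ has out-degree at most $1$ if $i\in\cB$, and at most $\lceil\eta_i\rceil$ otherwise.

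Give each ordered pair $(i,j)$ an independent label, uniform on $\{1,\dots,\lceil\eta_i\rceil\}$. Replace each node $i\notin\cB$ by $\lceil\eta_i\rceil$ copies, and attach an edge $\{i,j\}$ of $\Gamma$ to the copy named by the label of $(i,j)$. If the resulting graph is a forest, then orienting each tree toward a root proves the claim.

A cycle of length $l\ge3$ in this graph gives a cyclic sequence $i_1,\dots,i_l$ whose $l$ consecutive pairs are distinct edges. It also gives a set $J$ of at least $l/2$ positions, occupied by distinct nodes of $\cB$. At every other position, the two relevant labels agree. Fix the sequence and $J$. Conditioning on the presence of the $l$ edges can only increase degrees. Moreover, $\sum_{t\in J}d_{i_t}$ is a sum of independent variables in $[0,2]$, so by Chernoff's bound it is at most half its mean with probability at most $\exp(-c\nu\sum_{t\in J}\eta_{i_t})$. The probability of the configuration is therefore at most
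\[
\prod_{t=1}^l\frac{c_1\nu\eta_{i_t}^2}{n}\ \prod_{t\notin J}\frac1{\eta_{i_t}}\ \prod_{t\in J}e^{-c\nu\eta_{i_t}}1\{\eta_{i_t}\ge1\}.
\]
Summing over $i_t$ gives at most $c_1\nu$ for $t\notin J$. It gives at most $c_1\nu e^{-c\nu}$ for $t\in J$, because $\eta e^{-c\nu\eta}$ decreases on $[1,\infty)$. Hence a cycle exists with probability at most $\sum_{l\ge3}(2c_1\nu e^{-c\nu/2})^l\le C/\nu$.

In this orientation every out-degree is at most $CH(i,i)/\nu$, and every in-degree is at most $H(i,i)$. So the adjacency matrix $A_\Gamma$ satisfies
\[
|x'A_\Gamma x|\le\sum_{i\to j}\bigl(\nu^{1/2}x(i)^2+\nu^{-1/2}x(j)^2\bigr)\le C\nu^{-1/2}x'Hx .
\]
On the block, $A-\tilde XP\tilde X'$ is the sum of $A_\Gamma$ and the restriction of $W-\diag(\Omega)$ to the complement of $\cB$. With Step 2, this proves (i).

\emph{Step 4: eigenvectors.} Let $\Sigma=K\tilde X'H^{-1}\tilde X$. The bounds on $H$ and \eqref{eq:badmass} give
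\[
c\,(G_a-err_nI_K)\preceq\Sigma\preceq CG,
\]
so the eigenvalues of $\Sigma$ are of order one. The matrix $\Xi=\sqrt KH^{-1/2}\tilde X\Sigma^{-1/2}$ has orthonormal columns. Put
\[
\tilde L=H^{-1/2}\tilde XP\tilde X'H^{-1/2}=K^{-1}\Xi\Sigma^{1/2}P\Sigma^{1/2}\Xi' .
\]
It has $K$ eigenvalues of magnitude at least $c\beta/K$. By (i) and Weyl's inequality, $LU=U\Lambda$ with $\|\Lambda^{-1}\|\le CK/\beta$. Let $U^*=\Xi\Xi'U$. Then $U-U^*=(I-\Xi\Xi')(L-\tilde L)U\Lambda^{-1}$, and so
\begin{equation}\label{eq:DK}
\|U-U^*\|_F\le C\sqrt K\cdot\frac{K}{\beta\sqrt\nu}=C\,err_n .
\end{equation}

The rows of $\sqrt KH^{-1/2}U^*$ vanish on $\cB$. Elsewhere, row $j$ has norm at most $CK\theta_j/H(j,j)\le C_0K/\sqrt{n\hat\nu}$, where $C_0$ depends only on $c_1$. Take $\tau_0=2C_0$, and write $Z=\sqrt KH^{-1/2}\check U$, so that $\check U$ is $U$ with some rows set to zero. For such a row, $\|e_j'U\|\ge2\|e_j'U^*\|$, and hence $\|e_j'U^*\|\le\|e_j'(U-U^*)\|$. Thus \eqref{eq:DK} also holds with $\|\check U-U^*\|_F$ on the left. It follows that the singular values of $\check U'\Xi$ lie in $[1-C\,err_n,1]$. Now
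\[
B_a=\check U'\Xi\,\Sigma^{1/2}+\sum_{j\in\cB}z_jx_j' .
\]
By construction $\|z_j\|\le CK/(n\bar\theta)$, so the last sum has norm at most $C\,err_n$ by \eqref{eq:badmass}. This proves (ii) and the first part of (iii).

Finally, $\theta_j/H(j,j)\le C/(n\bar\theta)$ for $j\notin\cB$, and $\check U'\check U\preceq I_K$. These give $\sum_{j\notin\cB}\theta_jz_jz_j'\preceq CK(n\bar\theta)^{-1}I_K$. By \eqref{eq:badmass}, $\sum_{j\in\cB}\theta_j\|z_j\|^2\le CK(n\bar\theta)^{-1}err_n$. This completes (iii). \qed

\section{Remaining proofs for the upper bounds}

\subsection{Proof of Lemma~\ref{lem:VH}}\label{app:VH}

Let $s=1/\kappa$ and $v_0=0$. We argue by induction on $k$, with the additional hypothesis that $\|\hat r_{i_l}-v_l\|\le s/4$ for $1\le l<k$. Let $\mathcal C=\mathrm{conv}\{0,\hat r_{i_1},\dots,\hat r_{i_{k-1}}\}$ and $f=\dist(\cdot,\mathcal C)$. For $0\le l\le K$, let $g_l$ be $v_l$ minus its projection onto $\mathcal C$. Put $R=\max_l\|g_l\|\le\kappa$.

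For $l<k$ we have $\|g_l\|\le s/4$. Every point of $\mathcal C$ is within $s/4$ of the span of $v_1,\dots,v_{k-1}$, and each of $v_1,\dots,v_K$ is at distance at least $s$ from the span of the others. Hence $\|g_l-g_{l'}\|\ge s/2$ whenever $l\ge k$ and $l'\ne l$. Taking $l'=0$ gives $R\ge s/2$.

Each vertex $v_l$, $l\ge1$, equals $r_i$ for at least $\lceil m/2\rceil$ indices outside $\cO$, and these indices have $\rho_i\le2\delta$. The maximizer $i=i_k$ therefore satisfies $f(\hat r_i)-2\rho_i\ge R-5\delta$. The set $\cN_i\setminus\cO$ is nonempty. Take any $j$ in it, and write $w=w_j$ and $w(0)=1-\one_K'w_j$. Since $\|\hat r_i-r_j\|\le\rho_i+\delta$ and $\mathcal C$ is convex,
\[
R+\rho_i-6\delta\le f(r_j)\le\Bigl\|\sum_{l=0}^Kw(l)g_l\Bigr\|\le R .
\]
In particular $\rho_i\le6\delta$. With $w_*=\sum_{l<k}w(l)$, we obtain
\begin{align*}
R^2-12\kappa\delta&\le\sum_lw(l)\|g_l\|^2-\sum_{l<l'}w(l)w(l')\|g_l-g_{l'}\|^2\\
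&\le R^2-\frac{s^2}8w_*-\frac{s^2}8\Bigl(1-w_*^2-\sum_{l\ge k}w(l)^2\Bigr)
\le R^2-\frac{s^2}8\Bigl(1-\max_{l\ge k}w(l)\Bigr).
\end{align*}
So $w(l)\ge1-96\kappa^3\delta$ for some $l\ge k$. For this $l$, $\|\hat r_i-v_l\|\le7\delta+192\kappa^4\delta\le s/4$. Distinct vertices are at least $s$ apart, so $l$ does not depend on $j$. Relabeling $l$ as $k$ completes the induction. \qed

\subsection{Two communities with known $\theta$}\label{app:K2}

We replace Steps 2 and 3 of SHR by another construction of $\hat V$. Let $\one=(1,1)'$ and $w=(1,-1)'$. Then $P=\alpha\one\one'+(1-\alpha)ww'$, where $\alpha=(1+P(1,2))/2\asymp1$ and $|1-\alpha|\ge\beta/2$. The vector $\ell=\sum_{j\in\cI_0}\theta_jz_j=B_0\one$ is now observable. Put $\hat\alpha=1/(\ell'\hat Q^{-1}\ell)$.

Work on $\mathcal E$, with $\varepsilon$ below a small constant. By \eqref{eq:Q} and $P^{-1}\one=\one/(2\alpha)$,
\[
\frac1{\hat\alpha}-\frac1\alpha=-\one'P^{-1}E(I+P^{-1}E)^{-1}P^{-1}\one=O(\beta\varepsilon).
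\]
With $g=B_0w$, it follows that
\[
(\hat Q-\hat\alpha\ell\ell')/(1-\hat\alpha)=gg'+O(\varepsilon).
\]
Let $\hat g$ be the leading left singular vector of this matrix, multiplied by the square root of its singular value. Since $\|g\|\asymp1$, we have $\hat g=\pm g+O(\varepsilon)$. Thus $\hat B=\frac12[\ell+\hat g,\ \ell-\hat g]$ equals $B_0+O(\varepsilon)$, up to a swap of columns. Taking $\hat V=(\hat B')^{-1}$ gives $\Delta\le C\varepsilon$, an inequality that is trivial for larger $\varepsilon$. Now \eqref{eq:final}, \eqref{eq:eps} and \eqref{eq:cov} yield $\cL^*(\theta)\le C\,err_n(\theta)$. \qed

\section{Least-favorable configurations and the lower bounds}

\subsection{A family of nearly pure memberships}

Order the nodes so that $\theta_1\ge\dots\ge\theta_n$, and define $k(i)\in\{1,\dots,K\}$ by $k(i)\equiv i\pmod K$. We use the following elementary fact. If a nonnegative monotone sequence, indexed by an interval of integers, is split into residue classes, then any two class sums differ by at most the largest term.

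Let $P^*=2\beta I_K+(1-2\beta)\one_K\one_K'$. It satisfies Condition~\ref{cond}(b), and its entries lie in $[1/2,1]$. Let $\mathcal M$ be the set of membership matrices with $\pi_i(l)\le1/(8K)$ for all $i$ and all $l\ne k(i)$. Write $D(\Pi,\tilde\Pi)=n^{-1}\sum_i\|\pi_i-\tilde\pi_i\|_1$.

\begin{lem}\label{lem:M}
Assume \eqref{eq:range}, and let $\Pi,\tilde\Pi\in\mathcal M$.
\begin{itemize}
\item[(i)] $\Pi$ satisfies Condition~\ref{cond}(a).
\item[(ii)] $\cL(\Pi,\tilde\Pi)\ge D(\Pi,\tilde\Pi)/4$.
\item[(iii)] Let $\Omega$ correspond to $(\theta,\Pi,P^*)$. Then $\Omega(i,j)(1-\Omega(i,j))\ge\theta_i\theta_j/4$, and for $v\perp\one_K$,
\[
\sum_{j\ne i}\frac{(\theta_i\theta_jv'P^*\pi_j)^2}{\Omega(i,j)(1-\Omega(i,j))}\le\frac{32\,\eta_i\|v\|^2}{\sigma^2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\omega_i=K\eta_i^2/(n\bar\eta_i)$. Since $\eta-\frac14\le\eta^2/(\eta\vee1)\le\eta$, the fact above and \eqref{eq:etamax} give
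\[
\sum_{i:k(i)=k}\omega_i\in[0.73,1.02],\qquad \frac Kn\sum_{i:k(i)=k}\eta_i\in[0.98,1.02].
\]
So the matrix with rows $\sqrt{\omega_i}\,e_{k(i)}'$ has singular values in $[0.85,1.01]$. Let $\delta_i=\pi_i-e_{k(i)}$. For a unit vector $x$, the Cauchy--Schwarz inequality gives
\[
\sum_i\omega_i(\delta_i'x)^2\le\max_i\|\delta_i\|_1\cdot\max_k\sum_i\omega_i|\delta_i(k)|\le\frac14\cdot\frac{2.02}8<0.26^2 .
\]
Hence $I_K/4\preceq G\preceq2I_K$. Also $n/(2K)\le\sum_i\eta_i\pi_i(k)\le2n/K$.

(ii) Fix a permutation $T$, and let $\Pi_T$ have rows $(T\pi_i)'$. Let $f$ be the fraction of nodes whose label $k(i)$ is moved by $T$. Each such node has $\|T\pi_i-\tilde\pi_i\|_1\ge1$, so $f\le D(\Pi_T,\tilde\Pi)$. At most $2fK$ labels are moved, so every other node has $\|T\pi_i-\pi_i\|_1\le f/4$. Thus $D(\Pi_T,\Pi)\le3f$, and the triangle inequality gives $D(\Pi,\tilde\Pi)\le4D(\Pi_T,\tilde\Pi)$.

(iii) The first claim follows from $\theta_i\theta_j/2\le\Omega(i,j)\le1/2$. Since $v'P^*\pi_j=2\beta v'\pi_j$, the sum is at most $16\beta^2\theta_i\bar\theta\sum_j\eta_j(v'\pi_j)^2$. The nonnegative symmetric matrix $\sum_j\eta_j\pi_j\pi_j'$ has row sums, and hence norm, at most $2n/K$.
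\end{proof}

\subsection{Proof of Theorem~\ref{thm:LB1}}

We use Assouad's method \cite{Tsy}. Let $\pi_i=e_{k(i)}$ for $i\le Km$, which ensures Condition~\ref{cond}(c). For $i>Km$ and signs $s_{il}\in\{\pm1\}$, let
\[
\pi_i=\frac{15}{16}e_{k(i)}+\frac{\one_K}{16K}+b_i\sum_{l\le K/2}s_{il}(e_{2l-1}-e_{2l}),\qquad
b_i=\frac1{32}\min\Bigl\{\frac1K,\frac\sigma{\sqrt{\eta_i}}\Bigr\}.
\]
All these matrices lie in $\mathcal M$. Flipping $s_{il}$ changes $\pi_i$ by a vector $v\perp\one_K$ with $\|v\|^2=8b_i^2$ and $\|v\|_1=4b_i$. For each edge, the Kullback--Leibler divergence is at most the $\chi^2$-divergence. By Lemma~\ref{lem:M}(iii), the total is at most $1/4$, so the total variation distance is at most $1/2$. Under uniform signs, any rule therefore gets each sign wrong with probability at least $1/4$.

Given $\hat\Pi$, let $\tilde\Pi$ be a member of this family that is closest to it in the pseudometric $\cL$. By Lemma~\ref{lem:M}(ii), $D(\tilde\Pi,\Pi)\le8\cL(\hat\Pi,\Pi)$. Hence
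\[
\cL^*(\theta)\ge\frac{\lfloor K/2\rfloor}{8n}\sum_{i>Km}b_i\ge\frac cn\sum_{i>n/2}\min\Bigl\{\frac{err_n}{\sqrt{\eta_i}},1\Bigr\}.
\]
The nodes $i>n/2$ have $\eta_i\le2$, and they contribute at least half of the sum in \eqref{eq:err}. The right side is thus at least $c\cdot err_n(\theta)$. \qed

\subsection{Proof of Theorem~\ref{thm:LB2}}

Write $\psi=\psi_n$. If $\psi<20K^2$, then $vh_n(\theta)\le\sqrt{20}\,err_n\le\sqrt{20}\,err_n(\theta)$, and Theorem~\ref{thm:LB1} suffices. So assume $\psi\ge20K^2$. Then $4Km\le e^\psi\le n$. We also have $m\le n^{1/8}$ and $K\le n^{1/3}$. Put
\[
\epsilon=\min\{1/16,\ \sigma\sqrt\psi/32\}.
\]

\emph{Step 1: a prior on the pure nodes.} For $i\in S_0$, let $p_i=e^{-\psi\bar\eta_i}$. These weights are monotone in $i$, sum to one, and are at most $e^{-\psi}$. The indices with $p_i\ge1/(2n)$ form an interval of total weight at least $1/2$, and they satisfy $\psi\eta_i\le\log(2n)$. Split this interval into residue classes modulo $Km$. Each class has weight at least $1/(2Km)-e^{-\psi}\ge1/(4Km)$.

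Draw one node from each class, independently and with probability proportional to $p_i$. Call the resulting set $I$. It contains $m$ nodes of each label, and $\PP(i\in I)\le4Kmp_i$. For a membership matrix $\Pi$, let $\Pi^I$ be obtained by replacing $\pi_i$ with $e_{k(i)}$ for $i\in I$. If $\Pi\in\mathcal M$, then $\Pi^I\in\mathcal M$ and $(\Pi^I,P^*)\in\mathcal Q(\theta)$.

\begin{lem}[Pure nodes can be hidden]\label{lem:hide}
Suppose that $\pi_i(l)\le2\epsilon/K$ for all $i$ and all $l\ne k(i)$. Let $\PP_\Pi$ be the law of $A$ under $(\theta,\Pi,P^*)$. Then $\mathrm{TV}(\E_I\PP_{\Pi^I},\PP_\Pi)\le1/4$.
\end{lem}

\begin{proof}
Let $\delta^I_{ij}$ be the change in $\Omega(i,j)$ when $\Pi$ is replaced by $\Pi^I$, and let $J$ be an independent copy of $I$. By independence of the edges,
\[
1+\chi^2(\E_I\PP_{\Pi^I},\PP_\Pi)=\E\prod_{i<j}(1+t_{ij})\le\E\exp\Bigl(\sum_{i<j}t_{ij}\Bigr),\qquad
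t_{ij}=\frac{\delta^I_{ij}\delta^J_{ij}}{\Omega(i,j)(1-\Omega(i,j))}.
\]

First take the pairs inside $I\cup J$, of which there are at most $2K^2m^2$. In both $\Pi$ and $\Pi^I$, the product $\pi_i'\pi_j$ lies in $[1-4\epsilon,1]$ if $k(i)=k(j)$, and in $[0,4\epsilon/K]$ otherwise. So $|\delta^I_{ij}|\le8\beta\epsilon\theta_i\theta_j$, and
\[
|t_{ij}|\le256\beta^2\epsilon^2\theta_i\theta_j\le\frac{K\psi\eta_i\eta_j}{4n}\le\frac{K\log^2(2n)}{4n\psi}.
\]
These pairs contribute at most $Km^2\log^2(2n)/(40n)\le n^{-5/12}\log^2(2n)/40\le0.11$.

Any other pair with $t_{ij}\ne0$ joins a node $i\in I\cap J$ to a node outside $I\cup J$. Apply Lemma~\ref{lem:M}(iii) with $v=e_{k(i)}-\pi_i$, for which $\|v\|\le4\epsilon$. The pairs at $i$ contribute at most $512\eta_i\epsilon^2/\sigma^2\le\psi\bar\eta_i/2$. By independence across residue classes,
\[
\E\exp\Bigl(\frac\psi2\sum_{i\in I\cap J}\bar\eta_i\Bigr)\le\exp\Bigl(\sum_{i\in S_0}(4Kmp_i)^2p_i^{-1/2}\Bigr)\le\exp\bigl(16K^2m^2e^{-\psi/2}\bigr)\le\exp\bigl(16K^2e^{-5K^2}\bigr).
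\]
The last expression is less than $e^{0.01}$. Therefore $\chi^2\le e^{0.12}-1<1/4$, and $\mathrm{TV}\le\frac12\sqrt{\chi^2}\le1/4$.
\end{proof}

\emph{Step 2: two membership matrices with the same law.} Let $u_k=(1-\epsilon)e_k+\epsilon K^{-1}\one_K$, and let $\Pi_0$ have rows $u_{k(i)}'$.

Suppose $K\ge3$. The vectors $(\cos\frac{2\pi k}K)_{k\le K}$ and $(\sin\frac{2\pi k}K)_{k\le K}$ span a plane orthogonal to $\one_K$. The projection of each $e_k$ onto this plane has squared length $2/K$. Let $O$ rotate the plane by the angle $\epsilon/2$ and fix its orthogonal complement. Then $O\one_K=\one_K$ and $O'P^*O=P^*$. With $\varrho=2\sin(\epsilon/4)$,
\[
\|(O-I_K)e_k\|_\infty\le2\varrho/K\le\epsilon/K,\qquad \|(O-I_K)e_k\|^2=2\varrho^2/K .
\]
The first bound shows that $Ou_k$ is a probability vector whose entries other than the $k$th lie in $[0,2\epsilon/K]$. Since $\|x\|_1\ge\|x\|^2/\|x\|_\infty$, the two bounds together give $\|Ou_k-u_k\|_1\ge(1-\epsilon)\varrho\ge\epsilon/3$.

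Let $\Pi_1$ have rows $(Ou_{k(i)})'$. Then $\PP_{\Pi_0}=\PP_{\Pi_1}$. By Lemma~\ref{lem:hide}, the priors $(\theta,\Pi_0^I,P^*)$ and $(\theta,\Pi_1^I,P^*)$ give laws of $A$ at total variation distance at most $1/2$.

Suppose instead that $K=2$. Let $\Pi_1$ have rows $e_{k(i)}'$. Put $a^2=u_1'P^*u_1\in[1/2,1]$ and $P_1(k,l)=u_k'P^*u_l/a^2$. The matrix $P_1$ has unit diagonal, entries in $[1/2,1]$, and smallest eigenvalue $2\beta(1-\epsilon)^2/a^2\ge\beta$. So $(\Pi_1,P_1)\in\mathcal Q(a\theta)$, and $(a\theta,\Pi_1,P_1)$ has the law $\PP_{\Pi_0}$. We take this single point as the second prior. The total variation distance is again at most $1/2$, and $\|u_k-e_k\|_1=\epsilon$.

\emph{Step 3: conclusion.} In both cases, take one membership matrix from the support of each prior. All but at most $2Km\le n/2$ of their rows differ by at least $\epsilon/3$ in $\ell^1$. By Lemma~\ref{lem:M}(ii), their $\cL$-distance is at least $\epsilon/24$. An estimate with loss below $\epsilon/48$ therefore identifies the prior. Any test between the two priors has average error probability at least $1/4$. Hence the minimax risk is at least $\epsilon/192\ge c\cdot vh_n(\theta)$. \qed

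\subsection{Comparison with the parameter class of Ke and Wang}\label{app:compare}

Ke and Wang use $\tilde G=K\sum_ix_ix_i'/(\E d_i+\E\bar d)$, where $d_i$ is the degree of $i$ in the whole network and $\bar d$ is the average degree. They measure separation by $|\lambda_K(P\tilde G)|$. Both classes impose the lower bounds on community masses and on the row sums of $P$. With bounded entries and small $err_n$, these give $\E d_i+\E\bar d\asymp\nu\bar\eta_i$, and so $cG\preceq\tilde G\preceq CG$. Since $P\tilde G$ is similar to $\tilde G^{1/2}P\tilde G^{1/2}$, we get $|\lambda_K(P\tilde G)|\asymp1/\|P^{-1}\|$. Their class is thus contained in ours with $m=1$, after changing $c_1$, $c_2$ and $\beta$ by constant factors.

Conversely, our least-favorable configurations satisfy their two additional requirements. In all of them the entries of $P$ lie in $[1/2,1]$, so the entries of each column of $P\tilde G$ are within a factor $2$ of one another. The same is then true of its Perron vector $\xi$. The matrix $\lambda_1^{-1}\diag(\xi)^{-1}P\tilde G\,\diag(\xi)$ is stochastic, and the entries of each of its columns are within a factor $4$. Its Dobrushin coefficient is therefore at most $3/4$, which gives $|\lambda_k(P\tilde G)|\le\frac34\lambda_1(P\tilde G)$ for $k\ge2$. Hence Theorem~\ref{thm:main} also holds for their class when $\beta$ and $err_n$ are below small constants, provided that the constants defining the class are loose enough to admit these configurations.

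\end{document}
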